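\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\se}{\mathsf e}\newcommand{\sB}{\mathsf B}\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\mes}{mes}\DeclareMathOperator{\dist}{dist}

\title{Linearly stable quasi-periodic solutions of multi-dimensional NLS\\ in the regularity class of the equation}
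\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct quasi-periodic solutions of the nonlinear Schr\"odinger equation on $\T^d$ with a multiplicative potential of any size, finitely many external parameters, and a Hamiltonian nonlinearity which may depend on $x$. Finitely many derivatives suffice for existence and for linear stability, and the excluded parameters have measure at most a power of $\varepsilon$. With no further restriction on $\varepsilon$ or on the parameters, the solutions belong to every regular Denjoy--Carleman class containing the potential and the nonlinearity. This covers the analytic, quasi-analytic and Gevrey cases, and strengthens a theorem of You and Yuan.

\medskip\noindent\textbf{Keywords:} Quasi-periodic solutions, NLS, Denjoy--Carleman classes, reducibility, KAM
\end{abstract}

\tableofcontents

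\section{Introduction}

This paper concerns quasi-periodic solutions of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\frac1i q_t=\cL_\lambda q+\varepsilon\frac{\partial H}{\partial\bar q}(x,q),\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $H$ is real valued and $\cL_\lambda$ is obtained from $\cL=-\Delta+V(x)$ by turning $b$ of its eigenvalues into parameters. We ask how regular these solutions are, and whether they are linearly stable.

For $d=1$ the subject goes back to Kuksin \cite{Ku}, Wayne \cite{Wa} and Craig--Wayne \cite{CW}. For $d\ge2$ there are two main approaches. The Craig--Wayne--Bourgain method \cite{Bo98,Bo05} estimates Green functions by multi-scale analysis. Along this line, Berti and Bolle \cite{BB13} treated the forced NLS with a multiplicative potential and finitely differentiable or $C^\infty$ data. These works do not give linear stability. The second approach reduces the linearized equation to constant coefficients. Eliasson and Kuksin \cite{EK} carried it out for convolution potentials and analytic nonlinearities, using the T\"oplitz--Lipschitz property. For translation invariant analytic equations, Procesi and Xu \cite{PX} obtained stable analytic solutions.

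The work closest to ours is that of You and Yuan \cite{YY}. They take $V=0$ and $H=f(|q|^2)$, with $f$ of Gevrey index $\alpha>1$ and width $L_0$. They obtain solutions of index $\alpha$ and width $L_0/2$, and their proof excludes a set of parameters of measure $O((\log\log\frac1\varepsilon)^{-1/2})$. Linear stability is left open in \cite[Remark 2]{YY}.

We first describe the classes of functions. A positive sequence $M=(M_j)_{j\ge0}$ is \emph{regular} if
\[
M_0=M_1=1,\qquad M_j^2\le M_{j-1}M_{j+1},\qquad \sup_{j\ge1}(M_{j+1}/M_j)^{1/j}<\infty .
\]
A smooth function $f$ on a compact domain belongs to the Denjoy--Carleman class $C^M$ if, for some $K$,
\[
\sup|\partial^\beta f|\le K^{|\beta|+1}|\beta|!\,M_{|\beta|}\qquad\text{for all }\beta .
\]
The choice $M_j=j!^{\alpha-1}$ gives the Gevrey class $G^\alpha$, and $G^1$ is the analytic class. Quasi-analytic classes are allowed. So are classes larger than every $G^\alpha$, such as the one given by $M_j=2^{j(j-1)}$.

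Let $V$ be real. Let $\varphi_1,\dots,\varphi_b$ be eigenfunctions of $\cL$, orthonormal for the normalized measure, and let $E$ be their complex span. We assume that
\begin{equation}\label{pos}
\cL\ge\kappa>0\quad\text{on }E^\perp .
\end{equation}
For $\lambda$ in a fixed closed cube $I_0\subset\R^b$, set $\cL_\lambda\varphi_j=\lambda_j\varphi_j$ and $\cL_\lambda=\cL$ on $E^\perp$. The operator of \cite{YY} is the case
\begin{equation}\label{flat}
V=0,\qquad\varphi_j=e^{in_j\cdot x},\qquad 0\in\{n_1,\dots,n_b\}\subset\Z^d.
\end{equation}
Fix $a_1,\dots,a_b>0$ and put $q_0(\theta,x)=\sum_ja_je^{i\theta_j}\varphi_j(x)$, so that $q_0(\lambda t,x)$ solves \eqref{nls} when $\varepsilon=0$. The function $H(x,z)$ is defined on $\T^d\times\{z\in\C:|z|\le\varrho\}$, where $\varrho>\sup|q_0|$. Its regularity always refers to the real variables $x,\Re z,\Im z$.

\begin{theorem}\label{main}
There are $s_*\in\mathbb N$ and $c_*>0$, depending only on $b$ and $d$, with the following property. Let $V,H\in C^{s_*}$ and assume \eqref{pos}. Then there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, there is a compact set $I_\varepsilon\subset I_0$ with
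\[
\mes(I_0\setminus I_\varepsilon)\le\varepsilon^{c_*},
\]
and for each $\lambda\in I_\varepsilon$ equation \eqref{nls} has a solution $q(\omega t,x)$ with the following properties.
\begin{itemize}
\item[(i)] \textup{(Persistence.)} The vector $\omega$ is rationally independent, and
\[
|\omega-\lambda|\le C\varepsilon,\qquad\|q-q_0\|_{C^2(\T^{b+d})}\le\varepsilon^{c_*},\qquad\int_{\T^{b+d}}q\,e^{-i\theta_j}\overline{\varphi_j}=a_j .
\]
\item[(ii)] \textup{(Regularity.)} For every regular sequence $M$ such that $V,H\in C^M$, we have $q\in C^M(\T^{b+d})$. If $V,H\in C^\infty$, then $q\in C^\infty(\T^{b+d})$.
\item[(iii)] \textup{(Linear stability.)} There is a $C^1$ family $\Xi(\theta)$ of bounded, invertible, real-linear symplectic operators on $L^2(\T^d)$ such that $v=\Xi(\omega t)y$ transforms the equation linearized at $q(\omega t,x)$ into
\[
\dot y=iZy\ \text{ on }E,\qquad\dot y=iA^\perp y\ \text{ on }E^\perp .
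\]
Here $Z$ is real-linear with $(iZ)^2=0$, and $A^\perp$ is complex-linear, self-adjoint and positive, with compact resolvent. In particular, the $E^\perp$-component of $y$ has constant norm, and $\|v(t)\|_{L^2}\le C(1+|t|)\|v(0)\|_{L^2}$.
\end{itemize}
\end{theorem}

In (ii), the threshold $\varepsilon_0$, the set $I_\varepsilon$ and the solution are chosen before $M$. For the equation of \cite{YY} we can also prescribe the width. Write $|(n,k)|_\alpha=\sum|n_j|^{1/\alpha}+\sum|k_j|^{1/\alpha}$, the sums running over the coordinates of $n$ and $k$, and let $e_1,\dots,e_b$ be the standard basis of $\Z^b$.

\begin{theorem}\label{width}
Assume \eqref{flat}, $\sum a_j<1$, and $H=f(|z|^2)$ with $f\in G^\alpha([-1,1])$, $\alpha\ge1$. Let $L>0$. Suppose either that the $a_j$ are small enough in terms of $L$, $f$ and the $n_j$, or that $L$ is small enough in terms of $f$ and the $n_j$. Then, for small $\varepsilon$ and every $\gamma\in(0,1)$, the solutions of Theorem \ref{main} satisfy
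\begin{equation}\label{gev}
\sum_{(n,k)\ne(n_1,e_1),\dots,(n_b,e_b)}|\hat q(n,k)|\,e^{\alpha L|(n,k)|_\alpha}\le C\varepsilon\gamma^{-1}
\end{equation}
for all $\lambda\in I_\varepsilon$ outside a set of measure at most $C\gamma$. The constant $C$ is independent of $\varepsilon$ and $\gamma$.
\end{theorem}

\medskip\noindent\textbf{The main points of the proof.}

We reduce the linearized equation in an algebra of bounded operators, with \textbf{no off-diagonal decay in the spatial Fourier variable and no decomposition into finite blocks}. The homological equations are solved by the Fourier integral formula of Bhatia, Davis and McIntosh \cite{BDM}. This acts on each Fourier mode in $\theta$ separately, so it respects every weight in $\theta$. Regularity in $x$ is recovered at the end from ellipticity.

This requires second Melnikov conditions for \emph{all} pairs of normal frequencies. The main new step is to \textbf{verify these conditions without propagating any asymptotic structure through the iteration}. A resonance produces an approximate null vector of one of polynomially many finite Hermitian matrices, built directly from the linearized equation. An orthogonality argument shows that each of these matrices has such a vector only for few frequencies.

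Several other ingredients are borrowed. Counterterms go back to Moser \cite{Mo}. The auxiliary counterterm $\zeta$ and the use of isotropy are as in Berti--Bolle \cite{BB15}. Luque and Villanueva \cite{LV} correct a torus and its Floquet frame together in finite dimensions. The partition of $\Z^d$ in Lemma \ref{bourgain} is Bourgain's, and the idea of reducing infinitely many Melnikov conditions to finitely many is central in \cite{EK}. Our weighted norms are Fourier versions of those of Marco--Sauzin \cite{MS} and Bounemoura--F\'ejoz \cite{BF}. A bootstrap from finite smoothness to analyticity for finite-dimensional KAM tori appears in \cite{GL}.

\begin{remark}
As far as we know, for $d\ge2$ part (iii) is new for non-analytic nonlinearities, and also for general multiplicative potentials with analytic data. It answers the stability question of \cite{YY} for the solutions constructed here. We know of no earlier result like (ii) for general classes $C^M$, nor of one giving analytic or Gevrey solutions for a general multiplicative potential. We do keep $b$ external parameters, so we do not address equations without parameters as in \cite{PP,Wang}.
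\end{remark}

\begin{remark}
The proof in \cite{YY} also takes the $a_j$ small; see the paragraph after Lemma 5.1 there. For small amplitudes, Theorem \ref{width} replaces the width $L_0/2$ by any prescribed $L$, for instance $L_0$. By \cite[Proposition 2.6]{YY}, the sum in \eqref{gev} dominates the Gevrey norm $\|q-q_0\|_{\alpha,L}$ used in that paper.
\end{remark}

\begin{remark}
The factor $\gamma^{-1}$ in \eqref{gev} cannot be improved. Take $d=1$, $n_1=0$, $n_2=1$, $I_0=[0,1]^2$ and $f(s)=s^2/2$. For a solution close to $q_0$, the equation gives
\[
(2\omega_1-\omega_2-1)\,\hat q(-1,(2,-1))=\varepsilon(a_1^2a_2+o(1)).
\]
So this coefficient is at least of order $\varepsilon/\gamma$ on the strip $|2\lambda_1-\lambda_2-1|\le\gamma$. Accordingly, we read the bound $C\varepsilon$ in \cite{YY} as referring to a fixed Diophantine constant.
\end{remark}

\noindent\textbf{Notations.} For $k\in\Z^b$ and for multi-indices, $|\cdot|$ is the $\ell^1$ norm, and $\langle k\rangle=1+|k|$. For $n\in\Z^d$, $|n|$ is the Euclidean norm. Tori carry the normalized measure. We write $\partial_j=\partial_{\theta_j}$ and $\omega\cdot\partial=\sum\omega_j\partial_j$. Constants $C$ may depend on the data of the problem, but not on $\varepsilon$, on $\omega$ or on the step of the iteration. Throughout, $\varepsilon$ is small.

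\medskip\noindent\textbf{Plan of the paper.} Section 2 introduces the norms, and Section 3 reformulates the problem. Section 4 treats the homological equations and one step of the scheme. Section 5 proves the Iterative Lemma apart from its measure estimate, which occupies Section 6. The theorems are proved in Section 7. Two technical lemmas are placed in the appendices.

\section{Weighted spaces and their properties}

The following exponents depend only on $b$ and $d$. Formula \eqref{levels} below defines an integer $l=l(b,d)\ge2$, without reference to any other choice. Set
\begin{equation}\label{exponents}
m=\tau=6(4dl+5b+2),\qquad\mu=16\tau,\qquad p=100\mu,\qquad s_*=2p+m+b+5 .
\end{equation}

We identify the target $\C$ of $q$ with $\R^2$ and write $J$ for the rotation by $\pi/2$. Then we complexify: $H^s=H^s(\T^d;\C^2)$, and $i$ now denotes the scalar of this complexification. A function is \emph{real} if it is $\R^2$-valued, and an operator is real if it preserves real functions. The matrix $\sigma=-iJ$ is a Hermitian involution. Adjoints refer to the $L^2$ product $\langle\cdot,\cdot\rangle$.

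Let $\fA$ be the Banach algebra of operators bounded on both $H^{-m}$ and $H^m$, with the larger of the two norms. The adjoint is an isometry of $\fA$. By interpolation, elements of $\fA$ are bounded on $H^s$ for $|s|\le m$. Multiplication by a matrix with entries in $H^m$ belongs to $\fA$.

A \emph{weight} is an even function $w:\Z^b\to[1,\infty)$ with $w(0)=1$ and $w(k+k')\le w(k)w(k')$. For a function $f$ on $\T^b$ with values in $H^m$ or in $\fA$, put
\[
\|f\|_{w,s}=\sum_{k\in\Z^b}w(k)\langle k\rangle^s\|\hat f(k)\| .
\]
We write $\|f\|_s$ when $w=1$. Let $\Gamma_N$ be the truncation to $|k|\le N$. With constants independent of $w$,
\begin{equation}\label{tame}
\begin{gathered}
\|f_1\cdots f_j\|_{w,s}\le C_s^{\,j}\sum_{i}\|f_i\|_{w,s}\prod_{i'\ne i}\|f_{i'}\|_{w,0},\\
\|(1-\Gamma_N)f\|_{w,0}\le N^{-s}\|f\|_{w,s},\qquad\|f\|_{w,ts}\le\|f\|_{w,0}^{1-t}\|f\|_{w,s}^t\quad(0\le t\le1).
\end{gathered}
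\end{equation}
The first inequality follows from $\langle k_1+\dots+k_j\rangle^s\le j^s\sum_i\langle k_i\rangle^s$, and the last from H\"older's inequality. In particular $\|e^X-I\|_{w,s}\le C_s\|X\|_{w,s}$ if $\|X\|_{w,0}\le1$.

Let $M$ be regular. By log-convexity, $M$ is nondecreasing, $M_iM_j\le M_{i+j}$, and $M_iM_j\le M_{i+j-1}$ for $i,j\ge1$. Iterating the last inequality gives
\begin{equation}\label{fdb}
M_iM_{j_1}\cdots M_{j_i}\le M_{j_1+\dots+j_i}\qquad(j_1,\dots,j_i\ge1).
\end{equation}
For $\rho>0$, the function
\[
w_\rho(k)=\sum_{j\ge0}\frac{(\rho|k|)^j}{j!\,M_j}\le e^{\rho|k|}
\]
is a weight. By the multinomial formula,
\begin{equation}\label{semi}
\|f\|_{w_\rho,s}=\|f\|_s+[f]_{\rho,s},\qquad[f]_{\rho,s}:=\sum_{\beta\ne0}\frac{\rho^{|\beta|}}{\beta!\,M_{|\beta|}}\|\partial_\theta^\beta f\|_s .
\end{equation}
If $[f]_{\rho,s}$ is finite for one $\rho$, then it tends to $0$ as $\rho\to0$.

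\begin{lemma}[Composition]\label{comp}
Let $f$ be defined on $\T^d\times\{|z|\le\varrho\}$ and let $s\ge0$ be an integer. Let $q$ be real, with $|q|\le\varrho$ and $\|q\|_{b+1}\le K_0$.
\begin{itemize}
\item[(a)] $\|f(x,q)\|_s\le C(s,K_0)\|f\|_{C^{s+m+b+1}}(1+\|q\|_s)$.
\item[(b)] If $f\in C^M$, there are $\delta,C>0$, depending on $f,M,s,K_0$ but not on $\rho$, such that $[q]_{\rho,0}\le\delta$ implies $\|f(x,q)\|_{w_\rho,s}\le C(1+\|q\|_{w_\rho,s})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For any $h$ we have $\|h\|_0\le C\max_{|\beta|\le b+1}\sup_\theta\|\partial_\theta^\beta h\|_{H^m}$. So the case $s=0$ follows from the chain rule and the usual composition estimate in the algebra $H^m$. In general, $\|h\|_s$ is equivalent to $\sum_{|\beta|\le s}\|\partial_\theta^\beta h\|_0$, and for $\beta\ne0$
\begin{equation}\label{chain}
\frac{\partial_\theta^\beta(f(x,q))}{\beta!}=\sum_{i\ge1}\frac1{i!}\sum_{\substack{\beta_1+\dots+\beta_i=\beta\\\beta_1,\dots,\beta_i\ne0}}d_z^if(x,q)\Big[\frac{\partial_\theta^{\beta_1}q}{\beta_1!},\dots,\frac{\partial_\theta^{\beta_i}q}{\beta_i!}\Big].
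\end{equation}
Apply the case $s=0$ to $d_z^if$, and use $\prod_j\|q\|_{|\beta_j|}\le\|q\|_0^{i-1}\|q\|_{|\beta|}$.

(b) By (a) and the last condition on $M$, there is $K$ with $\|d_z^if(x,q)\|_t\le K^{i+1}i!M_i(1+\|q\|_t)$ for $t\in\{0,s\}$ and all $i$. Insert \eqref{chain} into \eqref{semi}, and use \eqref{tame} and \eqref{fdb}. This gives
\[
[f(x,q)]_{\rho,s}\le\sum_{i\ge1}(CK)^{i+1}\Big((1+\|q\|_s)[q]_{\rho,0}^i+[q]_{\rho,s}[q]_{\rho,0}^{i-1}\Big).
\]
Take $\delta=(2CK)^{-1}$.
\end{proof}

\section{The rotating frame and the counterterms}

Put $g=\frac12\nabla_zH$, which is $\partial H/\partial\bar q$ in real notation, and $g'=d_zg$. Let $\Pi_j$ be the orthogonal projection onto the span of $\varphi_j$ and $J\varphi_j$. Then $\Pi=\sum\Pi_j$ projects onto $E$. Define
\[
\xi\cdot\Pi=\sum\xi_j\Pi_j,\qquad\cR(\theta)=\exp(J\,\theta\cdot\Pi),\qquad A_0=\cL(1-\Pi),\qquad u_0=\sum a_j\varphi_j .
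\]
The function $\cR$ is an $\fA$-valued trigonometric polynomial of degree one, and $q_0=\cR u_0$.

We treat the frequency $\omega$ as the parameter and $\xi=\lambda-\omega$ as an unknown. With $q=\cR u$ and $G(u)=\cR^{-1}g(x,\cR u)$, equation \eqref{nls} becomes
\begin{equation}\label{F}
F(\omega,\xi,u):=\omega\cdot\partial u-J\big(A_0u+(\xi\cdot\Pi)u+\varepsilon G(u)\big)=0 .
\end{equation}
We impose $Pu=u_0$, where $Pu=\Pi\hat u(0)$. The linearized operator is
\[
T=\omega\cdot\partial-J(A_0+S),\qquad S(\theta)=\xi\cdot\Pi+\varepsilon\cR^{-1}g'(x,\cR u)\cR .
\]
The operator $S(\theta)$ is real and self-adjoint. Identities involving $A_0$ are understood in $H^{m-2}$, or between operators from $H^m$ to $H^{m-2}$.

Let $t_j=\cR^{-1}\partial_jq=\partial_ju+J\Pi_ju$. For any real $\xi$ and $u$,
\begin{equation}\label{ident}
Tt_j=(\partial_j+J\Pi_j)F,\qquad\int_{\T^b}\langle Jt_i,t_j\rangle=0,\qquad\int_{\T^b}\langle JF,t_j\rangle=0 .
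\end{equation}
Indeed, $\cR JF=J\omega\cdot\partial q+\cL_\lambda q+\varepsilon g(x,q)$, and differentiating this in $\theta_j$ gives the first identity. Two integrations by parts show that $\int\langle J\partial_iq,\partial_jq\rangle$ equals its negative, which is the second. The third follows because $\langle\cL_\lambda q+\varepsilon g(x,q),\partial_jq\rangle$ is a $\theta_j$-derivative.

Let $\cU_0=\{u\text{ real}:\|u-u_0\|_{b+1}\le\delta_0\}$, where $\delta_0\le1$ is so small that $|\cR u|\le\varrho$ on $\cU_0$.

\begin{definition}
Let $w$ be a weight and let $\cU\subset\cU_0$ be convex. The pair $(w,\cU)$ is \emph{$s$-admissible with constant $C_*$} if $w(e_j)\le C_*$ for all $j$ and, for $u\in\cU$, $|\beta|\le2$ and $t\in\{0,s\}$,
\[
\|u\|_{w,0}\le C_*,\qquad\|(\partial_z^\beta g)(x,\cR u)\|_{w,t}\le C_*(1+\|u\|_{w,t}).
\]
\end{definition}

By Lemma \ref{comp}(a), $(1,\cU_0)$ is $s$-admissible for every integer $s\le2p$, and for every integer $s$ if $H\in C^\infty$. For an admissible pair, $u,u+v\in\cU$ and $t\in\{0,s\}$, Taylor's formula and \eqref{tame} give
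\begin{equation}\label{taylor}
\begin{aligned}
\|dG(u+v)-dG(u)\|_{w,t}&\le C\big(\|v\|_{w,t}+\|u\|_{w,t}\|v\|_{w,0}\big),\\
\|G(u+v)-G(u)-dG(u)v\|_{w,t}&\le C\|v\|_{w,0}\big(\|v\|_{w,t}+\|u\|_{w,t}\|v\|_{w,0}\big).
\end{aligned}
\end{equation}

Let $\Pi^\pm=\frac12(1\pm\sigma)(1-\Pi)$. For $B\in\fA$ put
\[
B^{\rm d}=\Pi B\Pi+\Pi^+B\Pi^++\Pi^-B\Pi^- .
\]
A \emph{normal form} is an operator $A=A_0+B$, where $B=B^{\rm d}\in\fA$ is real and self-adjoint and $\|B\|\le\min(1,\kappa/2)$. Thus $A=Z\oplus A^\perp$ on $E\oplus E^\perp$, where $A^\perp\ge\kappa/2$ commutes with $J$ and has compact resolvent. We have
\[
JA=JZ+i\Theta,\qquad\Theta:=0\oplus\sigma A^\perp,\qquad\Sigma(A):=\operatorname{spec}\Theta=\{0\}\cup\pm\operatorname{spec}A^\perp .
\]
The set $\Sigma(A)$ is $1$-Lipschitz in $B$ for the Hausdorff distance.

By elliptic regularity, the domain of $(A^\perp)^{m/2}$ is $H^m\cap E^\perp$, and $\|(A^\perp)^{m/2}v\|_{L^2}$ is equivalent to $\|v\|_{H^m}$ there, uniformly in $B$. Hence $e^{it\Theta}$ is uniformly bounded on $H^m$. By duality,
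\begin{equation}\label{group}
\sup_{t\in\R}\|e^{it\Theta}\|_{\fA}\le C .
\end{equation}

The scales of the iteration are
\[
N_0=\varepsilon^{-1/(2p)},\qquad N_{r+1}=N_r^{3/2},\qquad\eta_r=N_r^{-p/3}.
\]

\begin{definition}
A \emph{state} at $\omega$ is a real quadruple $(\xi,u,\Phi,A)$ with the following properties. We have $Pu=u_0$, $A$ is a normal form, $\Phi(\theta)\in\fA$ is invertible with $\Phi^*J\Phi=J$, and
\begin{equation}\label{conj}
T\Phi=\Phi(D-JR),\qquad D:=\omega\cdot\partial-JA,
\end{equation}
for some real self-adjoint $R(\theta)\in\fA$. Finally,
\begin{equation}\label{close}
|\xi|+\|u-u_0\|_p+\|\Phi-I\|_p+\|A-A_0\|\le\eta_0 .
\end{equation}
\end{definition}

Note that $\Phi^{-1}=-J\Phi^*J$ has the same norms as $\Phi$. Given a weight $w$, we measure a state by
\[
\se=\|F\|_{w,0}+\|R\|_{w,0},\qquad\sB_s=1+\|u\|_{w,s}+\|\Phi\|_{w,s}+\|F\|_{w,s}+\|R\|_{w,s}.
\]

\section{The homological equations and the estimate of the remainders}

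Let $N=N_r$. We call $(\omega,A)$ \emph{$N$-nonresonant} if $\|(JZ)^2\|\le N^{-4\tau}$ and, for each $j\le r$,
\begin{equation}\label{nonres}
|k\cdot\omega+\nu-\nu'|\ge N_j^{-\tau}\qquad(0<|k|\le N_j,\ \ \nu,\nu'\in\Sigma(A)).
\end{equation}

\begin{lemma}\label{hom}
Let $(\omega,A)$ be $N$-nonresonant and $|k|\le N$. For $Y\in\fA$ and $f\in H^m$, the equations
\[
ik\cdot\omega X-[JA,X]=Y,\qquad(ik\cdot\omega-JA)y=f
\]
have unique solutions $X\in\fA$ and $y\in H^m$. When $k=0$, this is understood in the subspaces $X^{\rm d}=Y^{\rm d}=0$ and $\Pi y=\Pi f=0$. The solution operators depend continuously on $(\omega,A-A_0)$ and have norm at most
\[
C\min\big(N^{3\tau},\,N_0^{3\tau}\langle k\rangle^{\mu}\big).
\]
\end{lemma}

\begin{proof}
Let $j$ be the least index with $|k|\le N_j$, and let $\delta=N_j^{-\tau}$. A smooth function equal to $1/s$ for $|s|\ge1$ lies in $H^1(\R)$. So it has the form $\int h(t)e^{its}dt$ with $h\in L^1(\R)$, and then $\int h(\delta t)e^{its}dt=1/s$ for $|s|\ge\delta$.

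Write the first operator as $\mathcal S-\mathcal N$, where $\mathcal SX=i(k\cdot\omega X-[\Theta,X])$ and $\mathcal NX=[JZ,X]$. Take a joint eigenbasis of $\Theta$ and $\sigma$; its span is dense in $H^m$. In this basis, $\mathcal S$ multiplies matrix elements by $i(k\cdot\omega-\nu+\nu')$. These numbers have modulus at least $\delta$. For $k=0$ this holds on the blocks under consideration, because $A^\perp\ge\kappa/2$. Comparing matrix elements, we find
\[
\mathcal S^{-1}Y=-i\int_\R h(\delta t)\,e^{itk\cdot\omega}e^{-it\Theta}Ye^{it\Theta}\,dt ,
\]
where the integral converges strongly. By \eqref{group}, $\|\mathcal S^{-1}\|\le C\delta^{-1}$ on $\fA$.

The map $\mathcal N$ commutes with $\mathcal S^{-1}$ and preserves the blocks. Each term of $\mathcal N^3$ contains a factor $(JZ)^2$. Therefore
\[
\|(\mathcal S^{-1}\mathcal N)^3\|\le C\delta^{-3}N^{-4\tau}\le\tfrac12,
\]
and a Neumann series inverts $\mathcal S-\mathcal N$ with norm at most $C\delta^{-3}$. The stated bound follows from $N_j\le\max(N_0,|k|^{3/2})$. The second equation is treated in the same way, using $e^{it(k\cdot\omega-\Theta)}$ and $0\in\Sigma(A)$. Continuity follows from the resolvent identity, since changing $(\omega,A)$ changes both equations by bounded operators.
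\end{proof}

For $c=(\hat\xi,\zeta)\in\R^b\times\R^b$, let $\cC c=J(\hat\xi\cdot\Pi)u+(\zeta\cdot\Pi)u$.

\begin{lemma}\label{lin}
Consider a state for which $(\omega,A)$ is $N$-nonresonant. For real $f$ and real $h\in E$, there is a unique real pair $(y,c)$ with $y=\Gamma_Ny$ and
\begin{equation}\label{lineq}
Dy=\Gamma_N\Phi^{-1}(f+\cC c),\qquad P\Phi y=h .
\end{equation}
It satisfies $|c|+\|y\|_0\le C|h|+C\min\big(N^{3\tau}\|f\|_0,\,N_0^{3\tau}\|f\|_\mu\big)$.
\end{lemma}

\begin{proof}
Call the minimum $\mathsf m$. Write $y=y_0+y'$ with $y_0=Py$. Since $P$ commutes with $D$, system \eqref{lineq} is equivalent to
\begin{gather}
y'=D^{-1}(1-P)\Gamma_N\Phi^{-1}(f+\cC c),\label{yprime}\\
P\Phi^{-1}\cC c+JZy_0=-P\Phi^{-1}f,\qquad y_0+P(\Phi-I)(y_0+y')=h.\label{finite}
\end{gather}
Let $\cC_0$ be $\cC$ with $u$ replaced by $u_0$. It is an isomorphism from $\R^{2b}$ onto the real vectors of $E$, because all $a_j>0$. By \eqref{close}, $\|\Phi^{-1}\cC c-\cC_0c\|_\mu\le C\eta_0|c|$. As $(1-P)\cC_0=0$, Lemma \ref{hom} gives
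\[
\|y'\|_0\le C\mathsf m+CN_0^{3\tau}\eta_0|c|,\qquad\text{and }N_0^{3\tau}\eta_0\le1 .
\]
After substitution of \eqref{yprime}, equations \eqref{finite} form a finite linear system for $(c,y_0)$. Its matrix is $\operatorname{diag}(\cC_0,I)+O(\eta_0)$, and its right side is $O(\mathsf m+|h|)$.
\end{proof}

We now describe one step of the scheme. Take a state such that $(\omega,A)$ is $N$-nonresonant and $\|F\|_0+\|R\|_0\le N^{-p}$.

\medskip\noindent\textbf{Correction of the torus.} Solve \eqref{lineq} with $f=-F$ and $h=0$. Put
\[
v=\Phi y,\qquad u_+=u+v,\qquad\xi_+=\xi+\hat\xi .
\]
Then $Pu_+=u_0$. Also $\|v\|_{b+1}\le CN^{b+1+3\tau-p}\le\eta_0$, so $u_+\in\cU_0$. We have
\begin{equation}\label{expand}
\begin{gathered}
F_+=F+Tv-J(\hat\xi\cdot\Pi)u+Q,\\
Q=-J(\hat\xi\cdot\Pi)v-\varepsilon J\big(G(u+v)-G(u)-dG(u)v\big).
\end{gathered}
\end{equation}
By \eqref{conj} and \eqref{lineq}, this becomes
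\begin{equation}\label{Fplus}
F_+=(\zeta\cdot\Pi)u+F',\qquad F'=Q-\Phi JRy-\Phi(1-\Gamma_N)\Phi^{-1}(\cC c-F).
\end{equation}
In particular $F_+$ takes values in $H^m$. Now apply the last identity of \eqref{ident} to $(\xi_+,u_+)$. Since $\int\langle J\Pi_iu,t_j(u_+)\rangle=a_j^2\delta_{ij}+O(\eta_0)$, we obtain
\begin{equation}\label{zeta}
|\zeta|\le C\|F'\|_0 .
\end{equation}

\noindent\textbf{Correction of the frame.} Since $\Phi^{-1}J=J\Phi^*$, we have
\[
T_+\Phi=\Phi(D-JR'),\qquad R'=R+\Phi^*(S_+-S)\Phi .
\]
Put $B=\widehat{R'}(0)^{\rm d}$ and $Y=J(\Gamma_NR'-B)$. By Lemma \ref{hom}, there is a unique $X=\Gamma_NX$ with $\hat X(0)^{\rm d}=0$ and
\[
\omega\cdot\partial X-[JA,X]=Y .
\]
The left side commutes with complex conjugation and with $X\mapsto JX^*J$, and both maps fix $Y$. By uniqueness they fix $X$, so $e^X$ is real and symplectic. Set
\[
\Phi_+=\Phi e^X,\qquad A_+=A+B .
\]
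From $e^{-X}De^X=D+\int_0^1e^{-tX}Ye^{tX}dt$, we get \eqref{conj} for the new quadruple, with
\begin{equation}\label{Rplus}
JR_+=J(1-\Gamma_N)R'+\big(e^{-X}JR'e^X-JR'\big)-\int_0^1\big(e^{-tX}Ye^{tX}-Y\big)\,dt .
\end{equation}
Each term is $J$ times a real self-adjoint operator.

No weight enters this construction. It can therefore be estimated in any admissible weight.

\begin{proposition}\label{step}
In the situation above, let $(w,\cU)$ be $s$-admissible with constant $C_*$. Suppose that $u\in\cU$, $\|\Phi\|_{w,0}\le3$, $\se\le N^{-p}$, and that $N$ is large in terms of $C_*$ and $s$. Then $\|u_+-u\|_{w,0}\le N^\mu\se$. If also $u_+\in\cU$, then
\begin{gather*}
|\xi_+-\xi|+\|u_+-u\|_{w,0}+\|\Phi_+-\Phi\|_{w,0}+\|A_+-A\|\le N^\mu\se,\\
\sB_s^+\le N^\mu\sB_s,\qquad\se^+\le N^\mu\big(\se^2+N^{-s}\sB_s\big).
\end{gather*}
\end{proposition}

\begin{proof}
Lemma \ref{lin} gives $|c|+\|y_0\|_0\le CN^{3\tau}\se$. The following bounds are then obtained, row by row, from \eqref{tame} and the formulas indicated. A factor $C$ is omitted in each entry.
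\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
&\|\cdot\|_{w,0}&\|\cdot\|_{w,s}&\text{from}\\\hline
y,\ v&N^{6\tau}\se&N^{3\tau}\sB_s&\text{\eqref{yprime}, Lemma \ref{hom}}\\
F',\ F_+&N^{12\tau}\se^2+N^{-s}\sB_s&N^{3\tau}\sB_s&\text{\eqref{taylor}, \eqref{Fplus}, \eqref{zeta}}\\
R',\ Y&N^{6\tau}\se&N^{3\tau}\sB_s&\text{\eqref{taylor}}\\
X,\ \Phi_+-\Phi&N^{9\tau}\se&N^{6\tau}\sB_s&\text{Lemma \ref{hom}}\\
R_+&N^{15\tau}\se^2+N^{3\tau-s}\sB_s&N^{6\tau}\sB_s&\text{\eqref{Rplus}}
\end{array}
\]
Here we used that $|c|$ and the $\|\cdot\|_{w,0}$ norms of $y,v,R',Y,X$ are at most $1$, because $\se\le N^{-p}$. The first row does not use $u_+\in\cU$. Finally, $CN^{15\tau}\le N^\mu$.
\end{proof}

The next lemma keeps the tangential block almost nilpotent.

\begin{lemma}\label{nil}
Let $N=N_r$. If $(\omega,A)$ is $N$-nonresonant and the state satisfies $\|F\|_p+\|R\|_p\le N^{\mu-p/2}$, then $\|(JZ)^2\|\le C\eta_r$.
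\end{lemma}

\begin{proof}
Let $y_j=\Phi^{-1}t_j$ and $z_j=Py_j$. By \eqref{close}, $\|y_j-a_jJ\varphi_j\|_{p-1}\le C\eta_0$. By \eqref{ident} and \eqref{conj}, $\|Dy_j\|_0\le CN^{\mu-p/2}$. Apply $P$ to $Dy_j$, apply Lemma \ref{hom} to the other modes with $|k|\le N$, and use \eqref{tame} for $|k|>N$. This gives
\[
\|Zz_j\|+\|y_j-z_j\|_0\le C\big(N^{3\tau+\mu-p/2}+N^{1-p}\big)\le\eta_r .
\]
As $\Phi$ is symplectic, the second identity in \eqref{ident} yields $\langle Jz_i,z_j\rangle=O(\eta_r)$.

The vectors $z_j,Jz_j$ form a basis of $E$ close to a fixed orthogonal basis. For a real unit vector $z\in E$, write $JZz=\sum_j(\alpha_jz_j+\beta_jJz_j)$; the coefficients are bounded. Pair this with $Jz_i$. The left side gives $\langle z,Zz_i\rangle=O(\eta_r)$, so all $\beta_j=O(\eta_r)$. Hence $(JZ)^2z=\sum_j\alpha_jJZz_j+O(\eta_r)=O(\eta_r)$.
\end{proof}

\section{The Iterative Lemma}

Let $\Omega_0=I_0+[-1,1]^b$. The initial state is $(0,u_0,I,A_0)$, for which $F_0=-\varepsilon JG(u_0)$ and $R_0=\varepsilon\,dG(u_0)$. Once states $(\xi_r,u_r,\Phi_r,A_r)$ are defined on $\Omega_r$, we put
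\begin{equation}\label{Omega}
\Omega_{r+1}=\big\{\omega\in\Omega_r:\ |k\cdot\omega+\nu-\nu'|\ge2N_r^{-\tau}\ \text{ for }0<|k|\le N_r,\ \nu,\nu'\in\Sigma(A_r(\omega))\big\}.
\end{equation}
On $\Omega_{r+1}$, the next state is given by the step of Section 4 with $N=N_r$.

\begin{lemma}[Iterative Lemma]\label{iter}
For small $\varepsilon$ and every $r\ge0$, the set $\Omega_r$ is compact and the $r$-th state is defined on it. The state, $F_r$ and $R_r$ are continuous in $\omega$ for the norms $\|\cdot\|_0$. Moreover, with $w=1$:
\begin{itemize}
\item[\textbf{(r.1)}] $\se<N_r^{-p}$ and $\sB_{2p}<N_r^{2\mu}$.
\item[\textbf{(r.2)}] If $r\ge1$, then
\[
|\xi_r-\xi_{r-1}|+\|u_r-u_{r-1}\|_{w,p}+\|\Phi_r-\Phi_{r-1}\|_{w,p}+\|A_r-A_{r-1}\|\le N_{r-1}^{-2p/5}.
\]
\item[\textbf{(r.3)}] $\|(JZ_r)^2\|\le N_r^{-4\tau}$. If $r\ge1$, then $(\omega,A_r)$ is $N_{r-1}$-nonresonant.
\item[\textbf{(r.4)}] $\mes(\Omega_r\setminus\Omega_{r+1})\le N_r^{-1}$.
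\end{itemize}
\end{lemma}

\subsection{Construction of the states}

We prove here everything except (r.4), which is not used in the induction. At $r=0$ we have $\se\le C\varepsilon<\varepsilon^{1/2}=N_0^{-p}$, $\sB_{2p}\le C$ and $Z_0=0$.

Assume the statements up to step $r$, and write $N=N_r$. By interpolation, (r.1) gives
\begin{equation}\label{mid}
\|F_r\|_p+\|R_r\|_p\le N^{\mu-p/2}.
\end{equation}
The set $\Omega_{r+1}$ is compact, since $\Sigma(A_r(\omega))$ is continuous for the Hausdorff distance. Let $\omega\in\Omega_{r+1}$. For $j\le r$ we have $\|A_r-A_j\|\le2N_j^{-2p/5}\le\frac12N_j^{-\tau}$. So \eqref{Omega} and (r.3) show that $(\omega,A_r)$ is $N$-nonresonant.

Proposition \ref{step}, with $(1,\cU_0)$ and $s=2p$, gives
\[
\sB_{2p}^+<N^{3\mu}=N_{r+1}^{2\mu},\qquad\se^+\le2N^{3\mu-2p}<N_{r+1}^{-p}.
\]
The increments are at most $N^{\mu-p}$ in $\|\cdot\|_0$ and at most $2N^{3\mu}$ in $\|\cdot\|_{2p}$. So their sum in $\|\cdot\|_p$ is at most $CN^{2\mu-p/2}\le N^{-2p/5}$. Since $\sum_jN_j^{-2p/5}\le\eta_0$, the new quadruple satisfies \eqref{close} and is a state.

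By Lemma \ref{nil} and the bound on $A_{r+1}-A_r$, we have $\|(JZ_{r+1})^2\|\le C\eta_r\le N_{r+1}^{-4\tau}$. Condition \eqref{nonres} holds for $A_{r+1}$ and $j\le r$, for the same reason as for $A_r$. Continuity in $\omega$ follows from Lemma \ref{hom} and the formulas of Section 4. \qed

\subsection{Propagation of weights}

\begin{lemma}\label{restart}
For every $C_*$ there is $N_*$ with the following property. Let $\omega\in\bigcap_r\Omega_r$, let $N_{r_0}\ge N_*$, and let $w$ be a weight. Put
\[
\cU=\{u\in\cU_0:\|u-u_{r_0}\|_{w,0}\le N_{r_0}^{-1}\}.
\]
Suppose that $(w,\cU)$ is $2p$-admissible with constant $C_*$, that $\|\Phi_{r_0}\|_{w,0}\le2$, and that \textup{(r.1)} holds for $w$ at $r=r_0$. Then \textup{(r.1)} and \textup{(r.2)} hold for $w$ at all $r>r_0$.
\end{lemma}

\begin{proof}
We argue by induction on $r\ge r_0$. The increments already estimated have sum at most $2N_{r_0}^{-2p/5}$. So $u_r\in\cU$ and $\|\Phi_r\|_{w,0}\le3$. The first assertion of Proposition \ref{step} gives $\|u_{r+1}-u_r\|_{w,0}\le N_r^{\mu-p}$. As $u_{r+1}\in\cU_0$, it follows that $u_{r+1}\in\cU$. The rest of the proposition now applies, and the computation of Section 5.1 gives (r.1) and (r.2) at step $r+1$.
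\end{proof}

\subsection{Dependence on the frequency}

We will need no quantitative information on how $\Phi_r$ and $A_r$ depend on $\omega$. For $\mathbf u_r=(\xi_r,u_r)$, such information follows from approximate uniqueness. Write $|(\xi,u)|=|\xi|+\|u\|_0$.

\begin{lemma}\label{unique}
Let $r\ge1$ and $\omega\in\Omega_r$. Let $\mathbf u=(\xi,u)$ be real, with $Pu=u_0$ and $|\xi|+\|u-u_0\|_p\le\eta_0$. Then
\[
|\mathbf u-\mathbf u_r(\omega)|\le N_0^\mu\|F(\omega,\mathbf u)\|_\mu+\eta_r .
\]
\end{lemma}

\begin{proof}
Put $v=u-u_r=\Phi_ry$, $c=(\xi-\xi_r,0)$ and $N=N_{r-1}$. By \eqref{expand} and \eqref{conj},
\[
Dy=\Phi_r^{-1}(f+\cC c),\qquad f=F(\omega,\mathbf u)-F_r-Q+\Phi_rJR_ry .
\]
Thus $(\Gamma_Ny,c)$ solves \eqref{lineq} with $h=-P\Phi_r(1-\Gamma_N)y$. We have $\|(1-\Gamma_N)y\|_0\le N^{-p}=N_r^{-2p/3}$. By \eqref{taylor}, $\|Q\|_\mu\le C\eta_0(|c|+\|v\|_0)$. So Lemma \ref{lin} and \eqref{mid} give
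\[
|c|+\|v\|_0\le CN_0^{3\tau}\Big(\|F(\omega,\mathbf u)\|_\mu+N_r^{\mu-p/2}+\eta_0(|c|+\|v\|_0)\Big).
\]
The last term is absorbed by the left side.
\end{proof}

Define the real scalar potential $U_r=V+\frac\varepsilon2\operatorname{tr}g'(x,\cR u_r)$.

\begin{lemma}\label{param}
Suppose that $\omega^0$, $\omega^1$ and $\omega^t=(1-t)\omega^0+t\omega^1$ lie in $\Omega_r$, where $0\le t\le1$. Put $h=|\omega^1-\omega^0|$. Then
\begin{align}
|\mathbf u_r(\omega^1)-\mathbf u_r(\omega^0)|&\le C(N_0^{-1}h+\eta_r),\label{first}\\
|\mathbf u_r(\omega^t)-(1-t)\mathbf u_r(\omega^0)-t\mathbf u_r(\omega^1)|&\le C(h^{3/2}+\eta_r).\label{second}
\end{align}
The same bounds hold for $S_r$ and $U_r$ in the norm $\|\cdot\|_0$.
\end{lemma}

\begin{proof}
For $r=0$ these objects do not depend on $\omega$. Let $r\ge1$ and $\mathbf u^j=(\xi^j,u^j)=\mathbf u_r(\omega^j)$ for $j=0,1$. We have
\[
F(\omega^0,\mathbf u^1)=F_r(\omega^1)+(\omega^0-\omega^1)\cdot\partial(u^1-u_0),
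\]
and the last term is $O(\eta_0h)$ in $\|\cdot\|_\mu$. So Lemma \ref{unique} and \eqref{mid} give \eqref{first}. By interpolation,
\[
\|u^1-u^0\|_{\mu+1}\le\|u^1-u^0\|_{p/2}\le C\eta_0^{1/2}(h+\eta_r)^{1/2}.
\]

Let $\mathbf u=(1-t)\mathbf u^0+t\mathbf u^1$. By \eqref{F} and \eqref{taylor},
\[
\|F(\omega^t,\mathbf u)-(1-t)F_r(\omega^0)-tF_r(\omega^1)\|_\mu\le C\big(h+|\mathbf u^1-\mathbf u^0|\big)\|u^1-u^0\|_{\mu+1}\le C\eta_0^{1/2}(h+\eta_r)^{3/2}.
\]
Since $N_0^\mu\eta_0^{1/2}\le1$, Lemma \ref{unique} at $\omega^t$ gives \eqref{second}. The bounds for $S_r$ and $U_r$ follow from Taylor's formula and Lemma \ref{comp}(a), applied to the derivatives of $g$ of order at most three.
\end{proof}

\section{Measure Estimates}

In this section we prove (r.4). We fix $r$, write $N=N_r$, and drop the index $r$ from the state. For functions on $\T^{b+d}$, $\|\cdot\|$ denotes the $L^2$ norm.

\subsection{Energy scales and approximate Floquet modes}

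We use the following lemma of Bourgain \cite[Chapter 19]{Bo05}; see also \cite[Lemma 6.3]{YY}.

\begin{lemma}\label{bourgain}
There is an integer $C_d\ge1$ such that, for every large $B$, the lattice $\Z^d$ has a partition into sets $\pi$ of diameter less than $B^{C_d}$ with the following property. If $n$ and $n'$ lie in different sets, then $|n-n'|+\big||n|^2-|n'|^2\big|>B$.
\end{lemma}

Define
\begin{equation}\label{levels}
\begin{gathered}
K=N^{2C_d+1},\qquad\Lambda_0=N,\qquad\Lambda_{j+1}=K^4\Big(N^{5b+2}K^{4d}(K^{2d}\Lambda_j)^{2d+1}\Big)^3,\\
\Lambda=\Lambda_{2d+2}=:N^l .
\end{gathered}
\end{equation}
This is the integer $l$ used in \eqref{exponents}. The numbers $\eta_r$, $N^{-\tau}$ and $N^{d-m}$ are all at most $\Lambda^{-1}$.

Let $\omega\in\Omega_r$ and $\nu\in\Sigma(A)\setminus\{0\}$. Choose a unit vector $\phi\in E^\perp$ with $\Theta\phi=\nu\phi$. Then $\sigma\phi=\operatorname{sgn}(\nu)\phi$. Put
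\[
\psi(\theta)=\Phi(\theta)\phi,\qquad\cK=i\omega\cdot\partial+\sigma(A_0+S).
\]
The operator $\sigma\cK$ is symmetric. By \eqref{conj}, $(\cK-\nu)\psi=-i\Phi JR\phi$. Together with \eqref{close} and (r.1), this gives
\begin{equation}\label{quasi}
\|(\cK-\nu)\psi\|+\|(1-\Gamma_N)\psi\|\le C\eta_r,\qquad\|\psi-\phi\|+\|\nabla_\theta\psi\|\le C\eta_0 .
\end{equation}

Let $\cQ=[-K,K]^d\cap\Z^d$. Let $\cK_\cQ(\omega)$ be the compression of the scalar operator $i\omega\cdot\partial-\Delta+U$ to the span of the functions $e^{i(k'\cdot\theta+n\cdot x)}$ with $|k'|\le N$ and $n\in\cQ$. This is a Hermitian matrix of size at most $CN^bK^d$ and norm at most $CK^2$. For $n_0\in\Z^d$ let
\[
\ell_{n_0}(n)=|n_0|^2+2n_0\cdot n ,
\]
regarded as a diagonal matrix on the same space.

\begin{lemma}\label{local}
If $\nu\in\Sigma(A)$ and $\nu\ge\Lambda$, there are $n_0\in\Z^d$ and a unit vector $f$ such that
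\[
\|(\cK_\cQ+\ell_{n_0}-\nu)f\|\le C\Lambda^{-1},\qquad\|\nabla_\theta f\|\le C\eta_0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to a scalar equation.} Since $\Pi A_0=0$, \eqref{quasi} gives $\nu\|\Pi\psi\|\le C$. With $\lambda=\omega+\xi$ we have
\[
\cR\cK\cR^{-1}=i\omega\cdot\partial+\sigma(\cL_\lambda+\varepsilon g'),
\]
and $\cL_\lambda-\cL$ is a bounded operator vanishing on $E^\perp$. Hence
\[
\big\|\big(i\omega\cdot\partial+\sigma(\cL+\varepsilon g')-\nu\big)\cR\psi\big\|\le C\Lambda^{-1}.
\]
Since $\cR\phi=\phi$, the second bound in \eqref{quasi} also holds for $\cR\psi$.

Write $\cR\psi=\psi_+\mathsf v_++\psi_-\mathsf v_-$, where $\mathsf v_\pm\in\C^2$ are unit vectors with $\sigma\mathsf v_\pm=\pm\mathsf v_\pm$. The $\mathsf v_-$ component of the last inequality gives $\|(\cL+\nu)\psi_-\|\le C$, so $\|\psi_-\|\le C\Lambda^{-1}$. We have $\langle g'\mathsf v_+,\mathsf v_+\rangle_{\C^2}=\frac12\operatorname{tr}g'$. So the $\mathsf v_+$ component gives
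\[
\|(i\omega\cdot\partial-\Delta+U-\nu)\psi_+\|\le C\Lambda^{-1}.
\]

Let $U^N$ be the truncation of $U$ to spatial frequencies $|n|\le N$. Then $\sup|U-U^N|\le CN^{d-m}$. Put
\[
W=\Gamma_N(i\omega\cdot\partial-\Delta+U^N-\nu)\Gamma_N,\qquad\chi=\Gamma_N\psi_+ .
\]
We obtain $\|W\chi\|\le C\Lambda^{-1}$, $\frac12\le\|\chi\|\le2$ and $\|\nabla_\theta\chi\|\le C\eta_0$.

\smallskip\noindent\textbf{Step 2: concentration near a shell.} Let $\mathsf S=\{n:\big||n|^2-\nu\big|\le N^2\}$. For $j\ge0$, let $\sP_j$ be the projection onto the spatial frequencies with $\dist(n,\mathsf S)>jN$, and let $\sP_{-1}=I$. For $n\notin\mathsf S$ and $|k'|\le N$, we have $\big||n|^2-\nu-k'\cdot\omega\big|\ge N^2/2$. Also $\sP_jU^N=\sP_jU^N\sP_{j-1}$. Therefore
\[
\|\sP_j\chi\|\le CN^{-2}\big(\|\sP_{j-1}\chi\|+\Lambda^{-1}\big),
\]
and iteration gives $\|\sP_{m-1}\chi\|\le C\Lambda^{-1}$. Since $\|[W,\sP_m]\chi\|\le C\|\sP_{m-1}\chi\|$, the function $\chi'=(1-\sP_m)\chi$ satisfies
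\[
\|W\chi'\|\le C\Lambda^{-1},\qquad\|\chi'\|\ge\tfrac14,\qquad\|\nabla_\theta\chi'\|\le C\eta_0 .
\]

\noindent\textbf{Step 3: choice of a cluster.} Apply Lemma \ref{bourgain} with $B=4N^2$. The sets $\mathsf S\cap\pi$ are at mutual distance greater than $2N^2$, so their $(m+1)N$-neighborhoods are disjoint. Write $\chi'=\sum_\pi\chi_\pi$, where the spatial frequencies of $\chi_\pi$ lie within $mN$ of $\mathsf S\cap\pi$. The functions $W\chi_\pi$ have disjoint Fourier supports. Thus
\[
\sum_\pi\Big(\Lambda^2\|W\chi_\pi\|^2+\eta_0^{-2}\|\nabla_\theta\chi_\pi\|^2\Big)\le C\sum_\pi\|\chi_\pi\|^2 .
\]
Choose $\pi$ with $\chi_\pi\ne0$ for which this inequality holds term by term, and take $n_0\in\mathsf S\cap\pi$. The function $f=e^{-in_0\cdot x}\chi_\pi/\|\chi_\pi\|$ has spatial frequencies in $\cQ$. Conjugation by $e^{in_0\cdot x}$ adds $\ell_{n_0}$ to $-\Delta$ and leaves $U$ unchanged. Replacing $U^N$ by $U$ and compressing gives the claim.
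\end{proof}

\subsection{Estimation of the resonant sets}

Fix $k$ with $0<|k|\le N$. Let $\mathcal B_k$ be the set of $\omega\in\Omega_r$ for which
\begin{equation}\label{res}
|k\cdot\omega+\nu-\nu'|<2N^{-\tau}\quad\text{for some }\nu,\nu'\in\Sigma(A(\omega)).
\end{equation}
It is relatively open in $\Omega_r$, hence measurable. We show that its intersection with any line $\omega=\omega_*+tk/|k|_2$ has length at most $CN^{-b-2}$, where $|k|_2$ is the Euclidean norm. By Fubini's theorem and summation over $k$, this gives $\mes(\Omega_r\setminus\Omega_{r+1})\le CN^{-2}$, and hence (r.4).

We cover the intersection by sets to which Lemma \ref{gram} of Appendix A applies.

\medskip\noindent\textbf{Case 1: $|\nu|,|\nu'|\le2\Lambda$.} Let $\mathcal P=\Gamma_N\mathbf 1_{[0,\Lambda^2]}(A_0)$. This projection has rank at most $CN^b\Lambda^d$, and it commutes with $\sigma$, $A_0$ and $\partial_j$. Suppose $\nu\ne0$. Then $\sup_\theta\|\psi(\theta)\|_{H^m}\le C\|\phi\|_{H^m}\le C\Lambda^{m/2}$, so
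\[
\|\mathbf 1_{(\Lambda^2,\infty)}(A_0)\psi\|\le\Lambda^{-m}\|A_0^{m/2}\psi\|\le C\Lambda^{-m/2}.
\]
Put $\eta=N^{-m/2}$, $\cK_1=\mathcal P\cK\mathcal P$ and $\psi_1=\mathcal P\psi$. By \eqref{quasi},
\[
\|(\cK_1-\nu)\psi_1\|\le C\eta,\qquad\|\nabla_\theta\psi_1\|\le C\eta_0,\qquad\langle\sigma\psi_1,\psi_1\rangle=\pm1+O(\eta_0+\eta).
\]
If $\nu=0$, we use instead the space $\C$, with $\cK_1=0$, $\sigma=1$ and $\psi_1=1$. Define $\cK_2$ and $\psi_2$ from $\nu'$ in the same way. There are four subcases, according to which of $\nu,\nu'$ vanish. In each of them set
\[
\cA(t)=(\sigma\otimes\sigma)\big(k\cdot\omega+\cK_1\otimes1-1\otimes\cK_2\big),\qquad\Psi_t=\psi_1\otimes\psi_2 .
\]
The matrix $\cA(t)$ is Hermitian, because $\sigma\cK_1$ and $\sigma\cK_2$ are. By \eqref{res}, $\|\cA(t)\Psi_t\|\le C\eta$.

The matrix $\cA(t)$ is an affine function of $(\omega,S(\omega))$. So \eqref{second} gives hypothesis (c) of Lemma \ref{gram}. By \eqref{first} and the bound on the $\theta$-derivatives of $\psi_1$ and $\psi_2$,
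\begin{equation}\label{trans}
\big(\cA(t'')-\cA(t')\big)\Psi_t=(t''-t')|k|_2(\sigma\otimes\sigma)\Psi_t+O\big(N_0^{-1}|t''-t'|+\eta_r\big).
\end{equation}
This gives hypothesis (b). Hence the values of $t$ in Case 1 have outer measure at most
\[
C(N^b\Lambda^d)^4N^{-m/6}=CN^{-b-2}.
\]

\noindent\textbf{Case 2: $\max(|\nu|,|\nu'|)>2\Lambda$.} By \eqref{res}, $|\nu-\nu'|\le CN$. So $\nu$ and $\nu'$ have the same sign and modulus at least $\Lambda$. Replacing $(\nu,\nu')$ by $(-\nu',-\nu)$ if necessary, we assume that both are positive. Lemma \ref{local} provides $(n_0,f)$ and $(n_0',f')$. Put
\[
\cA_0=k\cdot\omega+\cK_\cQ\otimes1-1\otimes\cK_\cQ,\qquad\ell(n,n')=\ell_{n_0}(n)-\ell_{n_0'}(n'),\qquad\Psi=f\otimes f' .
\]
Then $\|(\cA_0+\ell)\Psi\|\le C\Lambda^{-1}$ and $\|\cA_0\|\le CK^2$, so $\|\ell\Psi\|\le CK^2$. The unbounded indices $n_0,n_0'$ enter only through $\ell$, which is an integer-valued affine function on $\cQ\times\cQ\subset\Z^{2d}$.

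For $0\le j\le2d+2$, let $\mathfrak a_j$ be the real affine span of the set $\{|\ell|\le\Lambda_j\}\subset\cQ\times\cQ$. These $2d+3$ spaces are nested, and their dimensions lie in $\{-1,0,\dots,2d\}$. So $\mathfrak a_j=\mathfrak a_{j+1}$ for some $j\le2d+1$. Let $\cY=\mathfrak a_j\cap(\cQ\times\cQ)$. Outside $\cY$ we have $|\ell|>\Lambda_{j+1}$, whence
\[
\|\Psi-\mathbf 1_\cY\Psi\|\le CK^2/\Lambda_{j+1}.
\]
In particular $\cY$ is not empty. Set
\[
\cA(t)=\mathbf 1_\cY(\cA_0+\ell)\mathbf 1_\cY,\qquad\Psi_t=\mathbf 1_\cY\Psi,\qquad\eta=K^4/\Lambda_{j+1}.
\]
Since $\ell$ commutes with $\mathbf 1_\cY$, we get $\|\cA(t)\Psi_t\|\le C\eta$.

Call $(j,\cY,\ell|_\cY)$ the \emph{type} of $t$. Given $j$, the type is determined by an affine basis of $\mathfrak a_j$ chosen in $\{|\ell|\le\Lambda_j\}$, together with the values of $\ell$ on that basis. These values are integers of modulus at most $\Lambda_j$. So there are at most $C(K^{2d}\Lambda_j)^{2d+1}$ types with a given $j$.

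For a fixed type, $\cA(t)$ is a single Hermitian family, of size at most $CN^{2b}K^{2d}$, and it is affine in $(\omega,U(\omega))$. The projection $\mathbf 1_\cY$ commutes with the $\theta$-derivatives in both factors. So Lemmas \ref{param} and \ref{local} give hypothesis (c) of Lemma \ref{gram}, and also \eqref{trans} with $\sigma\otimes\sigma$ replaced by $1$. The constants do not depend on the type. Thus the values of $t$ in Case 2 have outer measure at most
\[
C\sum_{j=0}^{2d+1}(K^{2d}\Lambda_j)^{2d+1}N^{4b}K^{4d}\big(K^4/\Lambda_{j+1}\big)^{1/3}\le CN^{-b-2},
\]
by \eqref{levels}. This proves (r.4) and completes the proof of the Iterative Lemma. \qed

\section{Proof of Theorems \ref{main} and \ref{width}}

\subsection{Persistence and linear stability}

Let $\Omega_\infty=\bigcap_r\Omega_r$. It is compact, and $\mes(\Omega_0\setminus\Omega_\infty)\le2N_0^{-1}$. For $\omega\in\Omega_\infty$, the states converge in the norms of (r.2) to a state $(\xi,u,\Phi,A)$ with
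\[
F=0,\qquad R=0,\qquad(JZ)^2=0 .
\]
So $q=\cR u$ gives a solution of \eqref{nls} with $\lambda=\omega+\xi(\omega)$. Applying $P$ to \eqref{F} gives $(\xi\cdot\Pi)u_0=-\varepsilon PG(u)$, and hence $|\xi|\le C\varepsilon$.

Letting $r\to\infty$ in \eqref{first}, we see that $\xi$ is $CN_0^{-1}$-Lipschitz on $\Omega_\infty$. Extend each component of $\xi$ to $\R^b$ with the same Lipschitz constant and the same bound. Then $\mathrm{id}+\xi$ is a bi-Lipschitz homeomorphism of $\R^b$, and the image of $\Omega_0$ contains $I_0$. Put
\[
I_\varepsilon=I_0\cap(\mathrm{id}+\xi)(\Omega_\infty),\qquad c_*=1/(4p).
\]
Then $\mes(I_0\setminus I_\varepsilon)\le CN_0^{-1}\le\varepsilon^{c_*}$. Part (i) follows from $Pu=u_0$, from \eqref{close} with $\eta_0=\varepsilon^{1/6}$, and from \eqref{Omega} with $\nu=\nu'=0$. Part (iii) is \eqref{conj}, with $\Xi=\cR\Phi$.

\subsection{Regularity}

Fix $\omega\in\Omega_\infty$. We first prove regularity in $\theta$, with values in $H^m$.

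Let $H\in C^M$. Let $\delta$ be given by Lemma \ref{comp}(b) for the functions $\partial_z^\beta g$, $|\beta|\le2$, with $s\in\{0,2p\}$ and $K_0=\sup_{\cU_0}\|\cR u\|_{b+1}$. Put
\[
\cU_\rho=\{u\in\cU_0:[\cR u]_{\rho,0}\le\delta\}.
\]
The pairs $(w_\rho,\cU_\rho)$, $0<\rho\le1$, are $2p$-admissible with a common constant $C_*$. Choose $r_0$ so large that $N_{r_0}\ge N_*(C_*)$ and $\|\cR\|_{w_1,0}N_{r_0}^{-1}\le\delta/2$.

Consider the functions whose norm $\|\cdot\|_{w_\rho,2p}$ is finite for some $\rho>0$. This class contains the trigonometric polynomials. It is stable under products, adjoints and exponentials. By Lemma \ref{comp}(b), it is also stable under $u\mapsto(\partial_z^\beta g)(x,\cR u)$ for $u\in\cU_0$. The formulas of Section 4 therefore show that it contains $u_{r_0}$, $\Phi_{r_0}$, $F_{r_0}$ and $R_{r_0}$.

As $\rho\to0$, the $w_\rho$-norms of these four functions tend to their unweighted norms. The inequalities in (r.1) are strict. So for small $\rho$, (r.1) holds for $w_\rho$ at $r=r_0$, and moreover $\|\Phi_{r_0}\|_{w_\rho,0}\le2$ and $[\cR u_{r_0}]_{\rho,0}\le\delta/2$. The set $\cU$ of Lemma \ref{restart} is then contained in $\cU_\rho$, and that lemma gives $\|u\|_{w_\rho,p}<\infty$. By \eqref{semi},
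\begin{equation}\label{thetareg}
\|\partial_\theta^\beta q\|_0\le K^{|\beta|+1}|\beta|!\,M_{|\beta|}\qquad\text{for some $K$ and all }\beta .
\end{equation}

Now let $H\in C^\infty$, and fix an integer $s\ge2p$. By Lemma \ref{comp}(a) and the formulas of Section 4, $\sB_s$ is finite at every step. For large $r$, Proposition \ref{step} gives $\sB_s^+\le N_r^\mu\sB_s$. Hence $\sB_s\le C_sN_r^{2\mu}$ at step $r$. By interpolation, $\|u_{r+1}-u_r\|_{s/2}\le C_sN_r^{2\mu-p/2}$, which is summable. So $\|q\|_s<\infty$ for every $s$.

It remains to treat the variable $x$, using Lemma \ref{ell} of Appendix B. Each $\varphi_j$ is independent of $\theta$ and satisfies $\Delta\varphi_j=(V-\mathrm{const})\varphi_j$. So that lemma puts $\varphi_j$ in the class of $V$. Next,
\[
\Delta q=J\omega\cdot\partial q+Vq+\varepsilon g(x,q)+f_0,\qquad f_0=(\cL_\lambda-\cL)q .
\]
The function $f_0(\theta,x)$ is a combination of the $\varphi_j$ and $J\varphi_j$. Its coefficients are functions of $\theta$ which lie in the class under consideration, by what we have just proved. A second application of Lemma \ref{ell} gives (ii), and Theorem \ref{main} is proved. \qed

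\subsection{The Gevrey width}

We now prove Theorem \ref{width}. Take $M_j=j!^{\alpha-1}$ and $\varrho=1$.

For $x_0\in\R^d$, put $\vartheta=(n_j\cdot x_0)_{j\le b}$. The function $q(\theta-\vartheta,x+x_0)$ solves the same equation as $q$. In the rotating frame it equals $O\,u(\theta-\vartheta)$, where $O$ is the identity on $E$ and the translation by $x_0$ on $E^\perp$. Since $O$ is an isometry of $H^m$, this operation preserves $Pu$ and $\|u-u_0\|_p$. Lemma \ref{unique}, with $r\to\infty$, shows that it fixes $u$. Therefore
\begin{equation}\label{mom}
\hat q(n,k)=0\quad\text{unless}\quad n=n(k):=\sum_jk_jn_j .
\end{equation}

Choose $C_1$ with $|(n(k),k)|_\alpha\le C_1|k|^{1/\alpha}$, and put $\rho=(2C_1L)^\alpha$. Let $t=(\rho|k|)^{1/\alpha}$. Since $e^{t/2}\le2\sup_jt^j/j!$, we have
\begin{equation}\label{compare}
e^{\alpha L|(n(k),k)|_\alpha}\le e^{\alpha t/2}\le2^\alpha w_\rho(k).
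\end{equation}

The constant $K_0$, and hence the number $\delta$ of Section 7.2, can be chosen uniformly for $\sum a_j<1$. We have $[q_0]_{\rho,0}\le C(e^\rho-1)\sum a_j$. Under either hypothesis of the theorem, this is at most $\delta/2$.

With $\rho$ and the $a_j$ now fixed, $(w_\rho,\cU_\rho)$ is admissible for $s=2p$. After decreasing $\delta$ at the outset, it is also admissible for $s=b+1$. In the weight $w_\rho$, the initial state has $\se\le C\varepsilon$ and $\sB_{2p}\le C$. So for small $\varepsilon$, Lemma \ref{restart} applies with $r_0=0$. It gives $u\in\cU_\rho$ and $\|u-u_0\|_{w_\rho,p}\le\eta_0$. Hence $\|G(u)\|_{w_\rho,b+1}\le C$.

Finally, restrict to the frequencies with $\dist(k\cdot\omega,\Z)\ge\gamma|k|^{-b-1}$ for all $k\ne0$. This removes a set of $\omega$, and therefore of $\lambda$, of measure at most $C\gamma$. We have $P(u-u_0)=0$ and
\[
(\omega\cdot\partial-JA_0)(u-u_0)=J\big((\xi\cdot\Pi)u+\varepsilon G(u)\big).
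\]
The operator $A_0$ commutes with $\Delta$ and $J$, has integer spectrum, and is at least $1$ on $E^\perp$. Since $|\xi|\le C\varepsilon$, we obtain $\|u-u_0\|_{w_\rho,0}\le C\varepsilon/\gamma$. The same bound holds for $q-q_0=\cR(u-u_0)$. With \eqref{mom} and \eqref{compare}, this gives \eqref{gev}. \qed

\appendix

\section{A measure lemma for Hermitian matrices}

The family of matrices below need not be monotone. Transversality is required only along the approximate null vectors.

\begin{lemma}\label{gram}
Let $\mathcal T$ be a subset of an interval of length $C_0$, and let $0<\eta\le1$. For $t\in\mathcal T$, let $\cA(t)$ be a Hermitian $\mathsf d\times\mathsf d$ matrix and let $\Psi_t$ be a vector with $\|\Psi_t\|\le2$. Assume that:
\begin{itemize}
\item[(a)] $\|\cA(t)\Psi_t\|\le C_0\eta$ for all $t\in\mathcal T$.
\end{itemize}
Assume also that, whenever $t'\le t\le t''$ lie in $\mathcal T$ and $t'<t''$:
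\begin{itemize}
\item[(b)] $|\langle(\cA(t'')-\cA(t'))\Psi_t,\Psi_t\rangle|\ge\frac12(t''-t')-C_0\eta$;
\item[(c)] $\big\|\cA(t)-\frac{t''-t}{t''-t'}\cA(t')-\frac{t-t'}{t''-t'}\cA(t'')\big\|\le C_0\big((t''-t')^{3/2}+\eta\big)$.
\end{itemize}
Then $\mathcal T$ has outer measure at most $C\mathsf d^2\eta^{1/3}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $I$ be an interval of length $\eta^{2/3}$. Suppose that $\mathcal T\cap I$ contains points $t_0<\dots<t_{\mathsf d}$ with consecutive gaps at least $C_2\mathsf d\eta$, where $C_2$ is a large constant. Put
\[
\cA'=\frac{\cA(t_{\mathsf d})-\cA(t_0)}{t_{\mathsf d}-t_0},\qquad\cA_j=\cA(t_0)+(t_j-t_0)\cA',\qquad\mathsf G_{ij}=\langle\cA'\Psi_{t_i},\Psi_{t_j}\rangle .
\]
By (a) and (c), $\|\cA_j\Psi_{t_j}\|\le C\eta$. Since the $\cA_j$ are Hermitian,
\[
(t_i-t_j)\mathsf G_{ij}=\langle\cA_i\Psi_{t_i},\Psi_{t_j}\rangle-\langle\Psi_{t_i},\cA_j\Psi_{t_j}\rangle .
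\]
So $|\mathsf G_{ij}|\le C/(C_2\mathsf d)$ for $i\ne j$. By (b), $|\mathsf G_{jj}|\ge\frac12-C_0/C_2$.

For large $C_2$, the matrix $\mathsf G$ is strictly diagonally dominant, hence invertible. This is impossible, because it has size $\mathsf d+1$ and rank at most $\mathsf d$. Thus $\mathcal T\cap I$ is covered by $\mathsf d$ intervals of length $2C_2\mathsf d\eta$. Sum over $O(\eta^{-2/3})$ intervals $I$.
\end{proof}

\section{Regularity in the space variable}

\begin{lemma}\label{ell}
Let $f\in C^M(\T^{b+d}\times\{|z|\le\varrho'\})$. Suppose that $q$ is real, $|q|\le\varrho'$, $q$ satisfies \eqref{thetareg}, and
\[
\Delta q=J\omega\cdot\partial q+f(\theta,x,q).
\]
Then $q\in C^M(\T^{b+d})$. If instead $f\in C^\infty$ and $\|q\|_s<\infty$ for all $s$, then $q\in C^\infty(\T^{b+d})$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_*$ be the norm of the Sobolev algebra $H^{b+d}(\T^{b+d})$. With derivatives taken in all the variables $(\theta,x)$, put
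\[
h_j=\max_{|\beta|=j}\|\partial^\beta q\|_*,\qquad f_j=\max_{|\beta|=j}\|\partial^\beta(f(\theta,x,q))\|_* .
\]
Below, $K$ is a sufficiently large constant.

Suppose $\partial^\beta$ has order $j$ and contains at most one $x$-derivative. Since $m\ge b+d+1$, \eqref{thetareg} and the last condition on $M$ give $\|\partial^\beta q\|_*\le K^{j+1}j!M_j$. Otherwise $\|\partial^\beta q\|_*\le\|\partial^{\beta'}\Delta q\|_*$ for some $\beta'$ with $|\beta'|=j-2$. Hence $h_1\le K^2$ and
\begin{equation}\label{rec}
h_j\le K^{j+1}j!M_j+Ch_{j-1}+f_{j-2}\qquad(j\ge2).
\end{equation}
By induction and the chain rule, all $h_j$ are finite. This part of the argument needs only the finiteness of the first term of \eqref{rec}, so it proves the $C^\infty$ statement.

Let $\Sigma_n=\sum_{j=1}^nh_j\rho^j/(j!M_j)$. The composition estimate in the Sobolev algebra gives $\|(d^if)(\theta,x,q)\|_*\le K^{i+1}i!M_i$. Apply the formula \eqref{chain} in all variables, with inner map $(\theta,x,q)$, and use \eqref{fdb}. After enlarging $K$,
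\[
\sum_{j=0}^n\frac{f_j\rho^j}{j!M_j}\le\sum_{i\ge0}K^{i+1}(\rho+\Sigma_n)^i .
\]
As $j!M_j$ is nondecreasing, \eqref{rec} gives
\[
\Sigma_{n+1}\le\sum_{j\ge1}K^{j+1}\rho^j+C\rho\,\Sigma_n+\rho^2\sum_{i\ge0}K^{i+1}(\rho+\Sigma_n)^i .
\]
For small $\rho$, independent of $n$, the bound $\Sigma_n\le1/(4K)$ thus implies $\Sigma_{n+1}\le1/(4K)$. Since $\Sigma_0=0$, we conclude that $h_j\le\rho^{-j}j!M_j$ for all $j\ge1$. The Sobolev embedding finishes the proof.
\end{proof}

\end{document}
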